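\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The optimal universal constant]{The Optimal Universal Constant for the Location of Extrema of Eigenfunctions of Non-Local Schr\"odinger Operators}
\author{Claude}
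\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and L\H{o}rinczi proved that $\lambda-\inf V\geq\theta\,\Psi(r^{-2})$, with $\theta\approx0.0833$, whenever a Dirichlet eigenfunction of $\Psi(-\Delta)+V$ in a convex domain, with eigenvalue $\lambda$, has its largest modulus at distance $r$ from the boundary. We find the sharp lower bound for each Bernstein function $\Psi$, in every dimension. It is the number $\Lambda$ for which $\ex[e^{\Lambda\varrho}]=2$, where $\varrho$ is the first time the range of the associated one-dimensional process exceeds $r$. We then determine the optimal universal constant. It is attained by a Poisson subordinator, is the minimum of an explicit function of one variable, and lies between $0.375$ and $0.38$. The same constant is the threshold in the corresponding inequality for singular potentials.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

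Biswas and L\H{o}rinczi \cite[Th.~3.2]{BL} established the inequality
\begin{equation}\label{BLineq}
\lambda-\inf_{\cD}V\;\geq\;\theta\,\Psi(r^{-2}),\qquad r=\dist(x^*,\partial\cD),\qquad\theta\approx0.0833,
\end{equation}
for a maximizer $x^*$ of $|\varphi|$, where $\varphi\neq0$ solves
\begin{equation}\label{ev}
\Psi(-\Delta)\varphi+V\varphi=\lambda\varphi\ \text{ in }\cD,\qquad\varphi=0\ \text{ in }\cD^c .
\end{equation}
Here $\cD\subset\Rd$ is a bounded convex domain, $V$ is a bounded potential, and $\Psi$ is a Bernstein function vanishing at zero. (In \cite{BL} the term $-\inf_\cD V$ is written as $\|V^-\|_{\infty,\cD}-\inf_\cD V^+$.) The constant $\theta$ depends on none of these data. A companion result \cite[Th.~3.1]{BL} covers singular potentials under a scaling condition on $\Psi$.

The use of the Feynman-Kac formula for such bounds goes back to Rachh and Steinerberger \cite{RS}, who treated $-\Delta+V$ in simply connected planar domains. Biswas \cite{B} extended it to fractional Laplacians, and Lierl and Steinerberger \cite{LS} obtained a version for $-\Delta+V$ in arbitrary domains. For the ground state of the Laplacian in a mean convex domain, Magnanini and Poggesi \cite[Th.~1.2]{MP} proved $\lambda\geq\pi^2/(4r^2)$ by means of a gradient estimate. We are not aware of a sharp result of this kind for non-local operators, or of an improvement of the universal constant in \eqref{BLineq}.

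In this paper we find the optimal form of \eqref{BLineq}. The results are the following.
\begin{enumerate}
\item \emph{The sharp bound for each operator.} The right hand side of \eqref{BLineq} can be replaced by the root $\Lambda_\Psi(r)$ of $\ex[e^{\Lambda\varrho_r}]=2$, where $\varrho_r$ is the first time the range of one-dimensional subordinate Brownian motion exceeds $r$. This is best possible for every $\Psi$, $r$ and $d$ (Theorem~\ref{T1}).
\item \emph{The optimal universal constant.} The minimum of $\Lambda_\Psi(r)/\Psi(r^{-2})$ over all $\Psi$ and $r$ is attained at a function $\Psi(u)=1-e^{-su}$. This identifies the best constant $\theta_*$ in \eqref{BLineq}, and we prove $0.375<\theta_*<0.38$ (Theorem~\ref{T2}). A numerical evaluation of the formula, not used in the proofs, gives $\theta_*\approx0.3796$.
\item \emph{Singular potentials.} A version with the constant $\theta_*$ holds for Kato class potentials, with no scaling condition on $\Psi$ (Theorem~\ref{T3}). It shows that $\theta_*$ is also the threshold in \cite[Th.~3.1]{BL} (Corollary~\ref{C1}).
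\end{enumerate}

The proof of \eqref{BLineq} in \cite{BL} estimates the probability that the process lies beyond a supporting hyperplane at one well-chosen time. We use instead that $|\varphi|\leq|\varphi(x^*)|$ all along the path, which amounts to reflecting one coordinate of the process at the level of $x^*$. The harder part is the minimization over $\Psi$. The functions $1-e^{-su}$ generate the cone of Bernstein functions, but $\Lambda_\Psi$ is not linear in $\Psi$, and mixtures have to be excluded.

Section 2 collects what we need about the range. Section 3 contains the theorems, and proves them up to a key lemma on compound Poisson processes. That lemma is proved in Section 4.

\section{\textbf{Subordinate Brownian motion and its range}}

We denote by $\mathcal B_0$ the set of non-zero functions
$$
\Psi(u)=bu+\int_{(0,\infty)}(1-e^{-tu})\,\nu(dt),\qquad b\geq0,\quad \nu\geq0,\quad\int(t\wedge1)\,\nu(dt)<\infty;
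$$
see \cite{SSV}. Let $S$ be the subordinator with $\ex[e^{-uS_t}]=e^{-t\Psi(u)}$, and $B$ an independent Brownian motion generated by $\Delta$. Then $X_t=B_{S_t}$ is generated by $-\Psi(-\Delta)$. We write $Y$ for its first coordinate started at zero, and
$$
P_tu(y)=\ex[u(y+Y_t)],\qquad g_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}.
$$
The function $\Psi$ is bounded exactly when $b=0$ and $\nu$ has finite mass $|\nu|$. We then write $\Psi=\Psi_\nu$, and $Y$ is a compound Poisson process with L\'evy density $k_\nu=\int g_t\,\nu(dt)$.

Two classical results will be used. Anderson's inequality \cite{A} states that $\Prob(\xi+c\in Z)\leq\Prob(\xi\in Z)$ for a centered Gaussian vector $\xi$, a constant vector $c$, and a convex set $Z=-Z$. Pr\'ekopa's theorem \cite{P} states that marginals of log-concave functions are log-concave.

For $r>0$ define
$$
R_t=\sup_{s\leq t}Y_s-\inf_{s\leq t}Y_s,\qquad\varrho_r=\inf\{t:R_t>r\},\qquad M(\Lambda)=\int_0^\infty e^{\Lambda t}\,\Prob(R_t\leq r)\,dt .
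$$
For Brownian motion the time $\varrho_r$ was studied in \cite{I}. We have $\varrho_r>0$ and $\ex[e^{\Lambda\varrho_r}]=1+\Lambda M(\Lambda)$. By independence of increments, $t\mapsto\Prob(R_t\leq r)$ is submultiplicative. Hence it has an exponential decay rate $\gamma\in(0,\infty]$, and is at least $e^{-\gamma t}$. It follows that $\Lambda M(\Lambda)$ increases continuously from $0$ to $\infty$ on $[0,\gamma)$. We define $\Lambda_\Psi(r)\in(0,\gamma)$ as the unique root of
\begin{equation}\label{root}
\ex[e^{\Lambda\varrho_r}]=2,\qquad\text{equivalently}\qquad\Lambda M(\Lambda)=1 .
\end{equation}
Clearly $\Lambda_{a\Psi}=a\Lambda_\Psi$ and $\Lambda_\Psi(r)=\Lambda_{\Psi(\cdot/r^2)}(1)$. We abbreviate $\Lambda_\nu=\Lambda_{\Psi_\nu}(1)$. Submultiplicativity also gives
\begin{equation}\label{moments}
\frac{\ex[\varrho_r^n]}{n!}=\int_{\RR_+^n}\Prob(R_{t_1+\dots+t_n}\leq r)\,dt\leq(\ex[\varrho_r])^n .
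\end{equation}
From this and Jensen's inequality,
\begin{equation}\label{twosided}
\tfrac12\leq\Lambda_\Psi(r)\,\ex[\varrho_r]\leq\log2 .
\end{equation}

A \emph{profile of width $r$} is a non-decreasing function on $\RR$ equal to $0$ on $(-\infty,0)$ and to $1$ on $[r,\infty)$. The next lemma relates profiles to the range. Its proof starts from the decomposition of $\varrho_r$ into drawdown and drawup times, which is familiar for diffusions; see, e.g., \cite{ZH}.

\begin{lemma}\label{Lprofile}
Let $\Lambda\in\RR$. There is a profile $u$ of width $r$ with $u\leq e^{\Lambda t}P_tu$ for all $t>0$ if and only if $\Lambda\geq\Lambda_\Psi(r)$.
\end{lemma}

\begin{proof}
Let $\zeta=\inf\{t:\sup_{s\leq t}Y_s-Y_t>r\}$, and let $\zeta'$ be the same time for $-Y$. Then $\varrho:=\varrho_r=\zeta\wedge\zeta'$. If $\varrho=\zeta'$, right continuity gives
$$
Y_\varrho\geq r+\inf_{s<\varrho}Y_s\geq\sup_{s<\varrho}Y_s .
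$$
In this case $Y$ is at its running maximum at time $\varrho$, so $\zeta>\varrho$, and $\zeta-\varrho$ is a copy of $\zeta$ independent of the past. Thus exactly one of $\zeta,\zeta'$ equals $\varrho$. By symmetry and iteration, $\zeta<\infty$ almost surely and
\begin{equation}\label{renewal}
\ex[e^{\Lambda\zeta}]=\sum_{n\geq1}\Big(\tfrac12\ex[e^{\Lambda\varrho}]\Big)^n,
\end{equation}
which is infinite exactly when $\Lambda\geq\Lambda_\Psi(r)$.

Suppose that $u$ exists. For $h>0$ put $W_k=r+Y_{kh}-\max_{i\leq k}Y_{ih}$. Then $W_0=r$ and $W_{k+1}=r\wedge(W_k+Y_{(k+1)h}-Y_{kh})$. Since $u(r\wedge y)=u(y)$ and $u$ vanishes on $(-\infty,0)$, the sequence $e^{\Lambda kh}u(W_k)\Ind_{\{W_0,\dots,W_k\geq0\}}$ is a submartingale. Hence $\Prob(W_0,\dots,W_n\geq0)\geq e^{-\Lambda nh}$. Taking $h=t/n$ and $n\to\infty$ along powers of two, we get $\Prob(\zeta\geq t)\geq e^{-\Lambda t}$. So $\Lambda>0$ and $\ex[e^{\Lambda\zeta}]=\infty$.

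Conversely, let $\Lambda\geq\Lambda_\Psi(r)$ and
$$
v_t(y)=\Prob\big(y+Y_s\geq0\ \text{ and }\ Y_s-Y_{s'}\geq-r\ \text{ for all }0\leq s'\leq s\leq t\big).
$$
This function is non-decreasing, vanishes for $y<0$, and equals $v_t(r)\geq\Prob(\zeta>t)$ for $y\geq r$. Dropping the conditions that involve times before $h$ gives $v_{t+h}\leq P_hv_t$. By \eqref{renewal}, $c_n=\int_0^ne^{\Lambda t}v_t(r)\,dt\to\infty$. The profiles $u_n=c_n^{-1}\int_0^ne^{\Lambda t}v_t\,dt$ satisfy $e^{\Lambda h}P_hu_n\geq u_n-he^{\Lambda h}/c_n$. By Helly's theorem a subsequence converges everywhere, and its limit is the required profile.
\end{proof}

Next we expand $M$ in the number of jumps. For $l=(l_0,\dots,l_n)$ let
$$
Z(l)=\big\{(x_1-x_0,\dots,x_n-x_{n-1}):\ |x_i|\leq l_i/2\big\},\qquad Z_n=Z(1,\dots,1)\subset[-1,1]^n .
$$
These are symmetric convex sets, and $Z(l)$ is empty if some $l_i<0$. The set $Z_n$ consists of the step sequences of walks with range at most one. For $n=0$ a non-empty $Z(l)$ is a point, which we give measure one. Every point of $Z(l)$ has a unique preimage $x$ with $\min_i(x_i+l_i/2)=0$, and the difference map preserves volume on each face $\{x_i=-l_i/2\}$. Therefore
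\begin{equation}\label{volume}
|Z(l)|=\sum_{i=0}^n\Ind_{\{l_i\geq0\}}\prod_{k\neq i}l_k^+,\qquad|Z_n|=n+1 .
\end{equation}

\begin{lemma}\label{Lexp}
Let $r=1$ and $Y=Y'+Y''$, where $Y'$ is a L\'evy process and $Y''$ is an independent process corresponding to $\Psi_\nu$. With $q=|\nu|-\Lambda$ we have
\begin{equation}\label{expansion}
M(\Lambda)=\sum_{n\geq0}\int_{\RR_+^{n+1}}e^{-q(t_0+\dots+t_n)}\,\ex\Big[\int_{Z(l)-c}\ \prod_{i=1}^nk_\nu(y_i)\,dy\Big]dt .
\end{equation}
Here $c$ is a random vector, and the variables $1-l_i$ are independent and distributed as the range of $Y'$ at time $t_i$. In particular, if $Y'=0$, then $\Lambda_\nu<|\nu|$ and
\begin{equation}\label{series}
M(\Lambda)=\sum_{n\geq0}\frac{Q_n(\nu)}{(|\nu|-\Lambda)^{n+1}}\quad\text{for }\Lambda<|\nu|,\qquad Q_n(\nu)=\int_{Z_n}\prod_{i=1}^nk_\nu(y_i)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Y''$ makes jumps $y_1,\dots,y_n$, cutting $[0,t]$ into intervals of lengths $t_0,\dots,t_n$. On the $i$th interval the values of $Y$ span a segment, whose length we call $1-l_i$ and whose midpoint we call $x_i$. Then $x_i-x_{i-1}=y_i+c_i$, where $l$ and $c$ depend only on $Y'$ and the jump times. All these segments fit into one interval of unit length if and only if $y+c\in Z(l)$. It remains to integrate over the jumps, the jump times and $t$.
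\end{proof}

\section{\textbf{Sharp constraints on the location of extrema}}

\subsection{The main results}
Let $\cD\subset\Rd$ be a bounded convex domain and $\tau_\cD$ the first exit time of $X$ from it. As in \cite{B,BL}, the equation enters only through the Feynman-Kac formula. Thus a \emph{solution} of \eqref{ev} is a bounded Borel function $\varphi\neq0$, vanishing outside $\cD$, such that
\begin{equation}\label{FK}
\varphi(x)=\ex^x\Big[e^{\int_0^t(\lambda-V(X_s))\,ds}\varphi(X_t)\Ind_{\{t<\tau_\cD\}}\Big],\qquad x\in\cD,\ t>0 .
\end{equation}

\begin{theorem}\label{T1}
Let $\Psi\in\mathcal B_0$ and $d\geq1$.
\begin{enumerate}
\item[(i)] Let $V$ be bounded and $\varphi$ be a solution of \eqref{ev}. If $|\varphi|$ attains its maximum at $x^*$ and $r=\dist(x^*,\partial\cD)$, then
$$
\lambda-\inf_\cD V\geq\Lambda_\Psi(r).
$$
\item[(ii)] For all $r,\eps>0$ there are a ball $\cD$, a bounded $V\geq0$, and a solution $\varphi$ with $\lambda=\Lambda_\Psi(r)+\eps$, which is positive and continuous in $\cD$, attains its maximum, and does so only at points with $r<\dist(x^*,\partial\cD)<r+2\eps$.
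\end{enumerate}
\end{theorem}

To state the optimal constant, let $Q_n(s)=Q_n(\delta_s)$. This is the probability that a random walk with $n$ independent $N(0,2s)$ steps has range at most one. By \eqref{root} and \eqref{series}, $\ell(s):=\Lambda_{\delta_s}$ is the unique root in $(0,1)$ of
$$
\sum_{n\geq0}\frac{\ell\,Q_n(s)}{(1-\ell)^{n+1}}=1 .
$$
Define
\begin{equation}\label{theta}
\theta_*=\inf_{s\geq1}\frac{\ell(s)}{1-e^{-s}} .
\end{equation}

\begin{theorem}\label{T2}
We have $0.375<\theta_*<0.38$, and $\Lambda_\Psi(r)\geq\theta_*\Psi(r^{-2})$ for all $\Psi\in\mathcal B_0$ and $r>0$. Hence, under the assumptions of Theorem~\ref{T1}(i),
\begin{equation}\label{main}
\lambda-\inf_\cD V\geq\theta_*\,\Psi(r^{-2}).
\end{equation}
In no dimension can $\theta_*$ be replaced in \eqref{main} by a larger constant independent of $\Psi$.
\end{theorem}

For singular potentials let $V^\pm=\max\{\pm V,0\}$ and $\omega(h)=\sup_x\ex^x\big[\int_0^hV^-(X_s)\,ds\big]$. The Kato condition on $V^-$ says that $\omega(h)\to0$ as $h\to0$.

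\begin{theorem}\label{T3}
Let $\Psi\in\mathcal B_0$, let $V$ be a Borel function, and let $\varphi$, $x^*$, $r$ be as in Theorem~\ref{T1}(i). For every $h>0$ with $\omega(h)<\frac12$,
$$
\lambda-\inf_\cD V^++\frac{3\,\omega(h)}{h}\;\geq\;\theta_*\,\frac{1-e^{-h\Psi(r^{-2})}}{h}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) By convexity we can choose coordinates in which $\cD\subset\{x_1>0\}$ and $x_1^*=r$. Put $\Lambda=\lambda-\inf_\cD V$ and $f=|\varphi|/|\varphi(x^*)|$. Then
\begin{equation}\label{envelope}
u(y)=\sup\{f(x):x_1\leq y\}
\end{equation}
is a profile of width $r$. If $x_1\leq y$, then \eqref{FK} gives $f(x)\leq e^{\Lambda t}\ex^x[f(X_t)]\leq e^{\Lambda t}P_tu(y)$. So $u\leq e^{\Lambda t}P_tu$, and Lemma~\ref{Lprofile} applies.

\smallskip
(ii) On smooth functions with bounded derivatives, $\Psi(-\Delta)$ acts as
$$
\cL f(x)=-b\Delta f(x)+\frac12\int\big(2f(x)-f(x+z)-f(x-z)\big)J(z)\,dz,
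$$
where $J$ is the L\'evy density of $X$. On functions of one coordinate it reduces to the one-dimensional operator, also denoted by $\cL$. We first construct a strict subsolution, and then turn it into a solution.

\smallskip\noindent\emph{Step 1:}
Take the profile given by Lemma~\ref{Lprofile} for $\Lambda_\Psi(r)$, convolve it with a smooth probability density supported in $[0,\eps]$, and translate it to the left if necessary. We obtain a smooth profile $u$ of width $r+\eps$ with $\{u>0\}=(0,\infty)$ and $\cL u\leq\Lambda_\Psi(r)u$.

Let $w=e^\chi-1$, where $\chi$ is smooth, odd, non-decreasing, constant on $[r,\infty)$, and $\chi'(0)>0$. Then $w(0)=0$, $w''(0)>0$, and $w(y)+w(-y)>0$ for $y\neq0$. Hence $(\cL-\lambda)w<0$ on some interval $[0,y_0]$ with $y_0>0$. For $U=u+\delta w$ we have
$$
(\cL-\lambda)U\leq-\eps u+\delta(\cL-\lambda)w .
$$
As $u\geq u(y_0)>0$ on $[y_0,\infty)$, we can fix $\delta>0$ such that $\sup_{[0,\infty)}(\cL-\lambda)U<0$.

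Let $\cD=\{|x|<R\}$ and $F_R(x)=U(R-|x|)$. For $x=|x|e_1\in\cD$ consider
$$
z\mapsto F_R(x+z)-U(R-|x|-z_1).
$$
These functions are uniformly bounded, and tend to zero in $C^2_{\rm loc}$ as $R\to\infty$, uniformly in $x$. Indeed, for $|x|\leq R/2$ they eventually vanish on any given compact set, while for $|x|\geq R/2$ we have $|x+z|-|x|-z_1\to0$ in $C^2_{\rm loc}$. By rotation invariance, $\cL F_R(x)-(\cL U)(R-|x|)\to0$ uniformly in $\cD$.

Fix a large $R$, and put $F=F_R+\beta$. Here $\beta\geq0$ is smooth, non-zero, small in $C^2$, and compactly supported in $\{r+\eps<R-|x|<r+2\eps\}$, where $F_R$ takes its maximal value. Then
\begin{equation}\label{strict}
\sup_\cD(\cL-\lambda)F<0,\qquad F>0\ \text{ in }\cD,\qquad F\leq0\ \text{ in }\cD^c .
\end{equation}

\smallskip\noindent\emph{Step 2:}
For $\kappa>0$ and $x\in\cD$ define
$$
\varphi(x)=(\kappa+\lambda)\,\ex^x\Big[\int_0^{\tau_\cD}e^{-\kappa t}F(X_t)\,dt\Big],\qquad V(x)=(\kappa+\lambda)\Big(1-\frac{F(x)}{\varphi(x)}\Big),
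$$
and let both vanish outside $\cD$. Dynkin's formula and \eqref{strict} give $F\leq\varphi$, so $0\leq V\leq\kappa+\lambda$. Since $(\kappa+\lambda)F=(\kappa+\lambda-V)\varphi$ in $\cD$, the Markov property shows that
$$
e^{-\kappa t}\varphi(X_t)\Ind_{\{t<\tau_\cD\}}+\int_0^{t\wedge\tau_\cD}e^{-\kappa s}\big((\kappa+\lambda-V)\varphi\big)(X_s)\,ds
$$
is a martingale. Integration by parts against $\exp\int_0^t(\kappa+\lambda-V(X_s))\,ds$ yields \eqref{FK}.

The function $\varphi$ is continuous in $\cD$. If $\Psi=\Psi_\nu$, this follows from $(\kappa+|\nu|)\varphi=(\kappa+\lambda)F+J*\varphi$ and $J\in L^1$. If $\Psi$ is unbounded, then $X_h$ has a density, so $\ex^x[\varphi(X_h)]$ is continuous in $x$. It differs from $\varphi(x)$ by $O(h+\Prob^x(\tau_\cD\leq h))$, which tends to zero locally uniformly in $\cD$ as $h\to0$.

Finally, $F\leq\varphi\leq(\kappa+\lambda)\int_0^\infty e^{-\kappa t}\,\ex^{\,\cdot}[F^+(X_t)]\,dt$ and $F^+$ is uniformly continuous. So $\varphi\to F$ uniformly in $\cD$ as $\kappa\to\infty$. For large $\kappa$ the maximum of $\varphi$ is therefore attained, and only in $\supp\beta$.
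\end{proof}

The other two theorems rest on the following lemma, whose proof occupies Section 4.

\begin{lemma}\label{Lkey}
The infimum in \eqref{theta} is attained, $0.375<\theta_*<0.38$, and $\Lambda_\nu\geq\theta_*\Psi_\nu(1)$ for every non-zero finite measure $\nu$ on $(0,\infty)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
We claim that for every profile $u$ of width $r$ and all $h,\rho>0$,
\begin{equation}\label{onestep}
\rho u\leq P_hu\quad\Longrightarrow\quad1-\rho\geq\theta_*\big(1-e^{-h\Psi(r^{-2})}\big).
\end{equation}
Indeed, $1-e^{-h\Psi}=\Psi_\nu$, where $\nu$ is the law of $S_h$ restricted to $(0,\infty)$. The corresponding semigroup is $\widetilde P_t=e^{-t}\sum_nt^nP_h^n/n!$, so $\widetilde P_tu\geq e^{-(1-\rho)t}u$. By Lemma~\ref{Lprofile}, Lemma~\ref{Lkey} and scaling, $1-\rho\geq\Lambda_{\Psi_\nu}(r)\geq\theta_*\Psi_\nu(r^{-2})$, as claimed.

By Lemma~\ref{Lprofile} we may take $\rho=e^{-h\Lambda_\Psi(r)}$ in \eqref{onestep}. Dividing by $h$ and letting $h\to0$ gives $\Lambda_\Psi(r)\geq\theta_*\Psi(r^{-2})$. Equality holds for $r=1$ and $\Psi(u)=1-e^{-s_*u}$, where $s_*$ is a minimizer in \eqref{theta}. Optimality now follows from Theorem~\ref{T1}(ii) on letting $\eps\to0$.
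\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We separate the potential by H\"older's inequality, as is done in \cite{BL}. Let $\omega(h)<\omega<\frac12$, $\Lambda=\lambda-\inf_\cD V^+$, and $f=(|\varphi|/|\varphi(x^*)|)^{1/(1-2\omega)}$. Khasminskii's lemma gives $\ex^x\big[\exp\big(\frac1{2\omega}\int_0^hV^-(X_s)\,ds\big)\big]\leq2$. Hence \eqref{FK} implies
$$
\rho f(x)\leq\ex^x[f(X_h)],\qquad\text{where}\quad-\log\rho=\frac{\Lambda h+2\omega\log2}{1-2\omega}.
$$
The profile \eqref{envelope} built from this $f$ satisfies $\rho u\leq P_hu$. By \eqref{onestep} and $-\log\rho\geq1-\rho$,
$$
\Lambda h+2\omega(\log2+\theta_*)\geq\theta_*\big(1-e^{-h\Psi(r^{-2})}\big).
$$
Since $2(\log2+\theta_*)<3$, it remains to let $\omega\downarrow\omega(h)$.
\end{proof}

\subsection{Consequences and examples}

\begin{remark}\label{Runb}
The extremal $\Psi$ is bounded, but nothing is gained by excluding bounded symbols. Since $\Delta F$ is bounded, \eqref{strict} persists when $\Psi(u)$ is replaced by $\Psi(u)+\delta u$ with small $\delta>0$. So $\theta_*$ is also optimal for the family $\delta u+1-e^{-s_*u}$, $\delta>0$.
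\end{remark}

\begin{corollary}\label{C1}
Suppose, as in \cite[Th.~3.1]{BL}, that $\Psi(\gamma u)\geq\underline c\,\gamma^\mu\Psi(u)$ for all $u>0$, $\gamma\geq1$, with $\mu,\underline c\in(0,1]$. Let $V^-\in L^p(\Rd)$, $p\geq1$, $\eta=1-\frac d{2\mu p}>0$, and let $\varphi$, $x^*$, $r$ be as above. For every $\Theta_2<\theta_*$ there is $\Theta_1$, depending only on $\Psi$, $\mu$, $d$, $p$, $\inrad\cD$ and $\Theta_2$, such that
$$
\Theta_1\|V^-\|_p^{1/\eta}-\inf_\cD V^++\lambda\geq\Theta_2\,\Psi(r^{-2}).
$$
For every $\Theta_2>\theta_*$ this fails for some admissible $\Psi$, whatever the value of $\Theta_1$.
\end{corollary}

\begin{proof}
Let $h_0=1/\Psi((\inrad\cD)^{-2})$. By Fourier inversion the density of $X_t$ is at most $Ct^{-d/2\mu}$ for $t\leq h_0$. H\"older's inequality then gives $\omega(h)\leq(Nh)^\eta$ for $h\leq h_0$, with $N=C'\|V^-\|_p^{1/\eta}$. For $0<\eps<1$ put $\delta=\eps^2/6$ and $1/h=\Psi(r^{-2})/\eps+N\delta^{-1/\eta}$. Then $h\leq h_0$, $\omega(h)\leq\delta$ and $h\Psi(r^{-2})\leq\eps$. Theorem~\ref{T3} yields
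$$
\lambda-\inf_\cD V^++3\delta^{1-1/\eta}N\geq\big(\theta_*(1-\tfrac\eps2)-\tfrac\eps2\big)\Psi(r^{-2}).
$$
The last claim follows from Remark~\ref{Runb}, whose symbols satisfy the scaling condition and whose potentials have $V^-=0$.
\end{proof}

\begin{example}
(i) For $\Psi(u)=u$ the process $\sup_{s\leq t}Y_s-Y_t$ is reflected Brownian motion, so \eqref{renewal} gives $\Lambda_\Psi(r)=\pi^2/(4r^2)$. For convex domains this recovers the bound of \cite{MP}, now for all eigenfunctions and with a potential.

(ii) Let $\Psi(u)=u^{\alpha/2}$. We have
$$
\int_0^r\ex[\varrho_a]\,da=\int_0^\infty\ex[(r-R_t)^+]\,dt=\int_0^r\ex^y[\tau_{(0,r)}]\,dy,
$$
and $\ex^y[\tau_{(0,r)}]=(y(r-y))^{\alpha/2}/\Gamma(1+\alpha)$ by \cite{G}. Differentiating in $r$ and using \eqref{twosided}, we obtain
$$
\lambda-\inf_\cD V\geq\frac{\Gamma(1+\alpha)^2}{2\,\Gamma(1+\alpha/2)^2}\;r^{-\alpha}.
$$
This explicit constant is within a factor $2\log2$ of the sharp one. For $\alpha=1$ it equals $2/\pi$.
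\end{example}

\begin{remark}
Convexity was used only to place $\cD$ in a half-space. The lower bounds of Theorems~\ref{T1}--\ref{T3} hold for any open subset of a half-space, with $r$ the distance from $x^*$ to the bounding hyperplane.
\end{remark}

\section{\textbf{Minimization over Bernstein functions}}

In this section $r=1$, and we prove Lemma~\ref{Lkey}. A first variation argument shows that a minimizing $\nu$ consists of at most one atom in $[1.3,\infty)$ and a part carried by $(0,\frac1{10}]$. We then show that the second part never pushes the ratio below $\theta_*$.

\subsection{Poisson subordinators}
For $s\geq1$ we write from now on
$$
\psi=1-e^{-s},\qquad p=g_s(0)=(4\pi s)^{-1/2},\qquad G(x)=\sum_{n\geq0}(n+1)x^n=(1-x)^{-2}.
$$

\begin{lemma}\label{Lpoisson}
The map $\nu\mapsto\Lambda_\nu$ is weakly continuous on the probability measures on any compact subinterval of $(0,\infty)$. The infimum in \eqref{theta} is attained, and $0.375<\theta_*<0.38$.
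\end{lemma}

\begin{proof}
If $\nu_i\to\nu$, then $k_{\nu_i}/k_\nu\to1$ uniformly on $[-1,1]$. For any $\delta\in(0,1)$ and large $i$ we thus have $(1-\delta)^n\leq Q_n(\nu_i)/Q_n(\nu)\leq(1+\delta)^n$ for all $n$. Since \eqref{series} converges in a neighbourhood of $\Lambda_\nu$, continuity follows.

Let $0<\Lambda<1$ and $q=1-\Lambda$. From $\sqrt{\Lambda q}\leq\frac23\Lambda+\frac38q$ we get
\begin{equation}\label{linear}
p+\tfrac{31}{24}\Lambda<\tfrac58\quad\Longrightarrow\quad\sqrt{\Lambda/q}+p/q<1 .
\end{equation}
The latter inequality gives $(\Lambda/q)G(p/q)<1$, and hence $\Lambda<\ell(s)$, because $Q_n(s)\leq(n+1)p^n$. Thus $\ell(s)\geq\frac{24}{31}(\frac58-p)$.

The derivative of $p+0.485\psi$ in $s$ has the sign of $1.94\sqrt\pi\,s^{3/2}e^{-s}-1$. This is positive on $[1,2.75]$ and negative on $[2.76,\infty)$. Hence
\begin{equation}\label{line}
p+0.485\,\psi\leq(11\pi)^{-1/2}+0.485(1-e^{-2.76})<\tfrac58,\qquad s\geq1,
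\end{equation}
and $\theta_*\geq\frac{24}{31}\cdot0.485>0.375$.

For the upper bound, the proof of \eqref{volume} shows how to sample a uniform point $y$ of $Z_n$: set one uniformly chosen $x_i$ equal to $0$, and take the others independent and uniform on $[0,1]$. Then $y_k^2$ has mean $\frac{n+3}{6(n+1)}$, and Jensen's inequality gives
$$
Q_n(3)\geq(n+1)\,p^n\exp\Big(-\frac{n(n+3)}{72(n+1)}\Big).
$$
For $s=3$ and $\Lambda=0.38\psi$ we have $p/q>0.2549$ and $\Lambda/q>0.565$. The terms $n\leq6$ of \eqref{series} give
$$
\Lambda M(\Lambda)>0.565\,(1+0.4958+0.1861+0.0622+0.0195+0.0058+0.0017)>1 .
$$
So $\theta_*<0.38$. The infimum is attained because $\ell$ is continuous and $\liminf_{s\to\infty}\ell(s)\geq\frac{15}{31}$.
\end{proof}

\subsection{The support of a minimizer}

\begin{lemma}\label{Lsupport}
Let $0<\delta<\frac1{10}$ and $K=[\delta,1/\delta]$. The ratio $\Lambda_\nu/\Psi_\nu(1)$ attains its minimum over the non-zero finite measures on $K$ at a measure $\nu_1+a\delta_s$, where $\nu_1$ is carried by $(0,\frac1{10}]$, $a\geq0$ and $s\geq1.3$.
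\end{lemma}

\begin{proof}
\emph{Step 1:}
By homogeneity and Lemma~\ref{Lpoisson} there is a minimizer $\nu$. Let $\theta$ be the minimum. By \eqref{root} and \eqref{series}, the functional
$$
\Phi(\tilde\nu)=\sum_{n\geq0}\frac{\theta\,\Psi_{\tilde\nu}(1)\,Q_n(\tilde\nu)}{\big(|\tilde\nu|-\theta\,\Psi_{\tilde\nu}(1)\big)^{n+1}}
$$
is at most $1$ for all non-zero finite $\tilde\nu$ on $K$, and $\Phi(\nu)=1$. For $t\in K$ put
$$
\Xi(t)=-\frac{d}{d\eta}\Phi(\nu+\eta\delta_t)\Big|_{\eta=0}\geq0 .
$$
We may differentiate term by term, since $g_t\leq Ck_\nu$ on $[-1,1]$ uniformly in $t\in K$, and \eqref{series} converges in a neighbourhood of $\Lambda_\nu$. As $\Phi$ is homogeneous of degree zero, $\int\Xi\,d\nu=0$. So the continuous function $\Xi$ vanishes on $\supp\nu$.

The differentiation gives
$$
\Xi(t)=c_0-c\,(1-e^{-t})-\int H(y)g_t(y)\,dy,\qquad H=\sum_{n\geq1}\frac{\Lambda_\nu}{(|\nu|-\Lambda_\nu)^{n+1}}\sum_{i=1}^nH_{n,i},
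$$
with constants $c_0$ and $c>0$. Here $H_{n,i}(y_i)$ is the integral of $\Ind_{Z_n}(y)\prod_{m\neq i}k_\nu(y_m)$ over all variables except $y_i$. Write each $k_\nu$ as a mixture of Gaussian densities. By Pr\'ekopa's theorem, $H_{n,i}$ is then a mixture of even log-concave functions. So it is even, non-increasing on $[0,\infty)$, and bounded by $H_{n,i}(0)=Q_{n-1}(\nu)$. It vanishes outside $[-1,1]$.

Consequently $H(y)=\sigma([|y|,1])$ almost everywhere, for a non-zero finite positive measure $\sigma$ on $(0,1]$. It follows that
$$
\Xi'(t)=e^{-t}\big(\phi(t)-c\big),\qquad\phi(t)=\frac{e^t}{\sqrt{4\pi}\,t^{3/2}}\int y\,e^{-y^2/4t}\,\sigma(dy).
$$
In particular, $\phi=c$ at every zero of $\Xi$ in the interior of $K$.

\smallskip\noindent\emph{Step 2:}
We have $4t^2\phi'(t)/\phi(t)=4t^2-6t+m(t)$, where $m(t)\in(0,1]$ is the mean of $y^2$ under the probability measure proportional to $ye^{-y^2/4t}\sigma(dy)$. The function $m$ is non-decreasing, since $4t^2m'(t)$ is a variance. Thus $4t^2-6t+m(t)$ is negative on $[0.2,1.3]$ and strictly increasing on $[1.3,\infty)$. So there is $t_0>1.3$ such that $\phi$ is strictly decreasing on $[0.2,t_0]$ and strictly increasing on $[t_0,\infty)$.

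Let $t\in[0.2,1/\delta)$ be a zero of $\Xi$. If $t<t_0$, then $\Xi$ would be negative just to the right of $t$. Hence $t\geq t_0$, and $\Xi$ is strictly increasing to the right of $t$. Therefore $\Xi$ has at most one zero in $[0.2,1/\delta]$, and this zero exceeds $1.3$.

\smallskip\noindent\emph{Step 3:}
Suppose that $\Xi(t)=0$ for some $t\in[0.1,0.2]$. Let
$$
A(t)=\int_{|y|>1}g_t(y)\,dy,\qquad A'(t)=(4\pi)^{-1/2}t^{-3/2}e^{-1/4t}.
$$
For $\tau\geq t$ the ratio $e^{-y^2/4\tau}/e^{-y^2/4t}$ increases with $y$, so $\phi(\tau)\leq c\,e^{\tau-t}A'(\tau)/A'(t)$. Integrating $\Xi'$ over $[t,3]$ we get
$$
\Xi(3)\leq c\,e^{-t}\Big(\frac{A(3)}{A'(t)}-1+e^{t-3}\Big).
$$
Now $A(3)<0.684$ and $e^{t-3}<0.061$. As $A'$ is unimodal, $A'(t)\geq\min\{A'(0.1),A'(0.2)\}>0.732$. Hence $\Xi(3)<0$, a contradiction.
\end{proof}

\subsection{Small jumps}
In this subsection $\nu_1$ is a non-zero finite measure on $(0,\frac1{10}]$, and $\eps=\Psi_{\nu_1}(1)$. Let $Y'$, $R'$, $\varrho'$ be the corresponding process, range and range time, and
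$$
I_0=\int_0^\infty e^{-qt}\,\Prob(R'_t\leq1)\,dt,\qquad I_1=\int_0^\infty e^{-qt}\,\ex[(1-R'_t)^+]\,dt .
$$

\begin{lemma}\label{Lsmall}
We have $\ex[\varrho']\leq1/\eps$, and for $q>-\eps$,
$$
I_0\leq\frac9{8(q+\eps)},\qquad I_1\leq\frac1{q+3.29\,\eps}.
$$
\end{lemma}

\begin{proof}
We start with $I_1$, for which we need an eigenvalue bound of the type found in \cite{CS}. Let $K_\tau$ be the operator on $L^2(0,1)$ with kernel $g_\tau(x-y)$. This kernel is dominated by the heat kernel of the circle $\RR/2\mathbb Z$. Expanding in Fourier series on the circle, we find for $f\geq0$ with $\|f\|_2=1$ that
$$
\langle f,K_\tau f\rangle\leq\tfrac12\|f\|_1^2+e^{-\pi^2\tau}\big(1-\tfrac12\|f\|_1^2\big)\leq\tfrac12\big(1+e^{-\pi^2\tau}\big).
$$
The ratio $\frac12(1-e^{-\pi^2\tau})/(1-e^{-\tau})$ decreases in $\tau$ and exceeds $3.29$ at $\tau=0.1$. Hence $L=\int(1-K_\tau)\,\nu_1(d\tau)\geq3.29\,\eps$. Since $-L$ generates $Y'$ killed on leaving $(0,1)$, we get $\ex[(1-R_t')^+]=\langle1,e^{-tL}1\rangle\leq e^{-3.29\eps t}$, which gives the bound on $I_1$.

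Let $T\geq\varrho'$ be the exit time of $Y'$ from $[-1,1]$. Condition on $T$, the path before $T$, the variance of the last jump, and the side of exit. Then $|Y'_T|-1$ is the excess over a non-negative level of a centered Gaussian variable of variance at most $\frac15$, conditioned to exceed that level. By log-concavity of the Gaussian tail, this excess is stochastically largest when the level is zero. So, given $T$, the variable $|Y'_T|$ is stochastically dominated by $W=1+|\xi|/\sqrt5$, with $\xi$ standard normal.

Integration by parts gives, for $m_k=\ex[W^k]$,
$$
m_{k+1}=m_k+\tfrac k5\,m_{k-1}+\sqrt{2/(5\pi)} .
$$
Thus $m_2=1.913\ldots$, $m_4=4.318\ldots$, $m_6=11.600\ldots$, and $m_{k+1}\leq\frac{k+6}5m_k$ for $k\geq2$.

The variance of $Y_1'$ is $2\int\tau\,\nu_1(d\tau)\geq2\eps$. Wald's identity gives $2\eps\,\ex[T]\leq m_2<2$, so $\ex[\varrho']\leq1/\eps$. For $q\leq0$ it follows from \eqref{moments} that $I_0\leq\sum_{n\geq1}|q|^{n-1}\eps^{-n}=1/(q+\eps)$.

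Let $q>0$ and $x=q/\eps$. Since $\int(e^{\tau x}-1)\,\nu_1(d\tau)\geq q$, the process $e^{-qt}\cosh(\sqrt x\,Y'_t)$ is a submartingale. Optional stopping gives $1\leq C(x)\,\ex[e^{-qT}]$, where
$$
C(x)=\ex[\cosh(\sqrt x\,W)]=\sum_{n\geq0}c_nx^n,\qquad c_n=\frac{m_{2n}}{(2n)!}.
$$
For $n\geq4$ we have $c_n/c_{n-1}\leq\frac{(2n+5)(2n+4)}{50n(2n-1)}<\frac18$. Therefore
\begin{align*}
(8-x)C(x)-8(1+x)&\leq x\big((8c_1-9)+(8c_2-c_1)x+(8c_3-c_2)x^2\big)\\
&\leq x\,(-1.34+0.49x-0.05x^2)<0 .
\end{align*}
Hence $qI_0\leq1-\ex[e^{-qT}]\leq1-1/C(x)\leq\frac{9x}{8(1+x)}$, as required.
\end{proof}

\begin{lemma}\label{Ltwo}
If $\nu=\nu_1+a\delta_s$ with $a\geq0$ and $s\geq1.3$, then $\Lambda_\nu\geq\theta_*\Psi_\nu(1)$.
\end{lemma}

\begin{proof}
If $a=0$, then $\Lambda_\nu\geq\eps/2$ by \eqref{twosided} and Lemma~\ref{Lsmall}. Otherwise we may take $a=1$, so that $\Psi_\nu(1)=\psi+\eps$. Suppose that the claim fails. For $\theta\in[\theta_*,0.38]$ put
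$$
\Lambda=\theta(\psi+\eps),\qquad q=1-\Lambda,\qquad v=q+3.29\,\eps .
$$
Then $\Lambda M(\Lambda)\geq1$, $q+\eps>0$ and $v\geq0.62>p$. We apply Lemma~\ref{Lexp} with $Y''$ corresponding to $\delta_s$. By \eqref{volume},
\begin{equation}\label{meanvol}
\int_{\RR_+^{n+1}}e^{-q(t_0+\dots+t_n)}\,\ex\big[|Z(l)|\big]\,dt=(n+1)I_0I_1^n .
\end{equation}
As $g_s\leq p$, this gives $M(\Lambda)\leq I_0\,G(p/v)$, and hence
\begin{equation}\label{flat}
\sqrt{\Lambda I_0}+\frac pv\geq1 .
\end{equation}
Besides Lemma~\ref{Lsmall} we have the trivial bound $I_0\leq1/q$ when $q>0$. We reach a contradiction in three regions of the parameters.

\smallskip\noindent\emph{Step 1: $\eps\geq0.04$.}
Take $\theta=0.38$. By \eqref{line}, $p\leq\bar p:=0.625-0.485\psi$. So the left hand side of \eqref{flat} is at most
$$
f_1=\sqrt{\frac{\Lambda}{1-\Lambda}}+\frac{\bar p}v\quad\text{if }\eps\leq0.08,\qquad
f_2=\sqrt{\frac{9\Lambda}{8(1+\eps-\Lambda)}}+\frac{\bar p}v\quad\text{if }\eps\geq0.08 .
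$$
Both increase with $\psi\in(0,1]$. To see this, put $v_1=0.62+2.91\eps\leq v$. Then
$$
-\frac{\partial}{\partial\psi}\frac{\bar p}v=\frac{0.485v_1-0.0532}{v^2}\leq\min\Big\{0.57,\ \frac{0.485}{v_1}\Big\}.
$$
The derivative of $\sqrt{x/(1-x)}$ is at least $8/(3\sqrt3)$. So the square roots in $f_1$ and $f_2$ have $\psi$-derivatives at least $0.58$ and $0.62/(1+\eps)$, respectively, and the latter exceeds $0.485/v_1$ for $\eps\geq0.08$.

We may therefore set $\psi=1$ and $\bar p=0.14$. Then
$$
f_2\leq\sqrt{\frac{9\cdot38}{8\cdot62}}+\frac{0.14}{0.8528}<0.995 .
$$
The function $f_1$ is convex in $\eps$, because $\sqrt{x/(1-x)}$ is convex on $[\frac14,1)$. Its values at $\eps=0.04$ and $\eps=0.08$ are less than $0.8084+0.1902$ and $0.8344+0.1642$, both below $1$. This contradicts \eqref{flat}.

\smallskip\noindent\emph{Step 2: $\eps\leq0.04$ and $1.3\leq s\leq2$.}
Again take $\theta=0.38$. Since $0.38\psi>\frac14$, the function $\sqrt{\Lambda/q}+p/v$ is convex in $\eps\in[0,0.04]$. It is less than $1$ at $\eps=0.04$ by Step 1. It is less than $1$ at $\eps=0$ by \eqref{linear}, because $\frac{31}{24}\cdot0.38<0.491$, and $p+0.491\psi$ increases on $[1,2]$ to a value below $0.6241$. This contradicts \eqref{flat}.

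\smallskip\noindent\emph{Step 3: $\eps\leq0.04$ and $s\geq2$.}
Here we need an estimate that is exact at $\eps=0$. Take $\theta=\theta_*$, and put
$$
\kappa=e^{-1/4s},\qquad j=g_s(1)=\kappa p,\qquad m=\sqrt{\Lambda/q}.
$$
From \eqref{flat} we get $j/v\geq\kappa(1-m)$. We have $Z(l)\subset Z_n$, and $\prod_ig_s(y_i)\geq j^n$ on $Z_n$. So Anderson's inequality gives
$$
\int_{Z(l)-c}\prod_ig_s(y_i)\,dy\leq\int_{Z(l)}\prod_ig_s(y_i)\,dy\leq Q_n(s)-j^n\big(n+1-|Z(l)|\big).
$$
Let $D(z)=\sum_n\big(Q_n(s)-(n+1)j^n\big)z^n$. Its coefficients lie between $0$ and $(n+1)(p^n-j^n)$. By \eqref{expansion} and \eqref{meanvol},
$$
\frac q\Lambda\leq qM(\Lambda)\leq D(1/q)+G(j/v).
$$
Let $\Lambda_0=\theta_*\psi$ and $q_0=1-\Lambda_0$. By \eqref{theta} we have $\Lambda_0\leq\ell(s)$, that is,
$$
\frac{q_0}{\Lambda_0}\geq D(1/q_0)+G(j/q_0).
$$
Subtract the two inequalities, and use the convexity of $G$ and $D$. With $G_1(x)=xG'(x)=2x/(1-x)^3$ we obtain
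$$
\frac{\eps}{\Lambda\psi}=\frac1{\Lambda_0}-\frac1\Lambda\geq\frac{v-q_0}{q_0}\,G_1(j/v)-\frac{q_0-q}{q_0}\big(G_1(p/q)-G_1(j/q)\big).
$$
Here $v-q_0\geq2.91\eps$ and $q_0-q\leq0.38\eps$. Multiplying by $m^2q_0/\eps$ gives
\begin{equation}\label{last}
\frac{q_0}{q\psi}\ \geq\ \underbrace{2.91\,m^2\,G_1\big(\kappa(1-m)\big)}_{E_1}\ -\ \underbrace{0.38\,m^2\big(G_1(p/q)-G_1(\kappa p/q)\big)}_{E_2}.
\end{equation}

We have $q_0/q\leq1.026$. Also $\Lambda>0.375(1-e^{-2})>\frac4{13}$, so $m>\frac23$. Since $m^2(1-m)$ decreases on $[\frac23,1]$, the term $E_1$ decreases in $m$ and increases in $\kappa$. The term $E_2$ increases in $m$ and $p/q$, and decreases in $\kappa$. Using $\Lambda\leq0.38(\psi+0.04)$, we find the following bounds.
$$
\begin{array}{c|cccc|ccc}
 &\psi\geq&\kappa\geq&m\leq&p/q\leq&q_0/(q\psi)\leq&E_1\geq&E_2\leq\\\hline
2\leq s\leq3&0.864&0.882&0.777&0.32&1.19&1.33&0.12\\
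s\geq3&0.950&0.920&0.809&0.27&1.08&1.19&0.06
\end{array}
$$
Both rows contradict \eqref{last}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lkey}]
The claims about $\theta_*$ are in Lemma~\ref{Lpoisson}. The minimizer of Lemma~\ref{Lsupport} has ratio at least $\theta_*$, by \eqref{theta} if $\nu_1=0$ and by Lemma~\ref{Ltwo} otherwise. So $\Lambda_\nu\geq\theta_*\Psi_\nu(1)$ whenever $\nu$ has compact support in $(0,\infty)$.

For a general finite $\nu$, let $\nu^\delta$ be its restriction to $[\delta,1/\delta]$, and decompose $Y=Y^\delta+Y'$ accordingly. Condition on $Y'$ and on the times and variances of the jumps of $Y^\delta$. The vector of the $n$ jumps of $Y$ up to time $t$ is then a centered Gaussian vector, coming from $Y^\delta$, plus a constant vector. Anderson's inequality for $Z_n$ shows that $\Prob(R_t\leq1)$ does not decrease when $Y'$ is removed. Hence $\Lambda_\nu\geq\Lambda_{\nu^\delta}\geq\theta_*\Psi_{\nu^\delta}(1)$ for small $\delta$, and we let $\delta\to0$.
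\end{proof}

\end{document}
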